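# LIMIT LAWS FOR PLANAR GRADIENT PERCOLATION

Claude

*Autonomous unpublished manuscript*

We determine the limit laws of the extreme heights and of the length of the front in gradient percolation on the triangular lattice. In a strip of height $2N$ and length $\ell_N$, the front reaches a height asymptotic to a constant times $N^{4/7}(\log(\ell_N/N^{4/7}))^{3/7}$. Its highest and lowest points have Gumbel fluctuations, its length has Gaussian fluctuations of order $N^{5/7}\ell_N^{1/2}$, and the three are asymptotically independent. The main step is a ratio limit theorem for high excursions, obtained from a second-order form of Russo's formula.

**1. Introduction.** Gradient percolation was proposed by Sapoval, Rosso and Gouyet [17] as a model for diffusion fronts. In the strip $[0,\ell_N]\times[-N,N]$, sites are occupied independently, with probability $1/2-y/2N$ at height $y$. An occupied cluster grows from the bottom, a vacant cluster grows from the top, and in a long strip they meet along a curve, the *front*.

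The exponents of the front were established by Nolin [14] for strips of polynomial length. Its largest distance from the line $\{y=0\}$ is $N^{4/7+o(1)}$. Its length $T_N$ has mean $N^{3/7+o(1)}\ell_N$ and variance at most $N^{10/7+o(1)}\ell_N$. In [16], Nolin identified a characteristic length $\sigma_N$, proved tail bounds for the height on this scale, and found the mean length up to constants. Garban, Pete and Schramm [8] constructed the scaling limit of the model on the scale $\sigma_N$. The arm estimates of Du, Gao, Li and Zhuang [6] imply that $\sigma_N\asymp N^{4/7}$, and therefore that $\mathbb E[T_N]\asymp N^{3/7}\ell_N$.

These results either give orders of magnitude or describe a window of size comparable to $N^{4/7}$. Here we prove limit theorems for the whole front. Put $\Lambda_N=\log(\ell_N/N^{4/7})$ and assume only that

$$\Lambda_N\to\infty,\qquad \Lambda_N=o(N). \tag{1}$$

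Let $H_N^+$ and $-H_N^-$ be the largest and smallest heights of the front. Our results, Theorems 6 and 12, are the following:

- $H_N^\pm/(N^{4/7}\Lambda_N^{3/7})$ converges in probability to a constant $\kappa$, which is an explicit function of the amplitude of the correlation length;
- after centering and division by $\frac37\kappa N^{4/7}\Lambda_N^{-4/7}$, each of $H_N^\pm$ converges to the standard Gumbel law;
- $\operatorname{Var}[T_N]\asymp N^{10/7}\ell_N$, and $T_N$ satisfies a central limit theorem;
- $H_N^+$, $H_N^-$ and $T_N$ are asymptotically independent.

The main difficulty lies in the Gumbel law. The probability of an excursion to a large height $h$ is exponentially small, and we need to know, up to a factor $1+o(1)$, how it changes when $h$ increases by one local correlation length. Since the gradient is constant, raising $h$ is the same as lowering all the parameters by the same amount. We differentiate twice with respect to this shift. The second derivative of the logarithm of the probability is a variance, minus a term which counts minimal cuts of at most two sites. We show that this term is small. The probability is thus almost log-convex, and a coarse estimate of it determines its logarithmic derivative.

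Our inputs are Kesten's near-critical theory [11, 15], the arm exponents [18] in the sharp form of [6], and the convergence of near-critical crossing probabilities [8]. We also borrow several ideas. The exchange of limits in Lemma 3 is that of Duminil-Copin [7]. Lemma 4 is a variant of the moment bounds of Nguyen [13] and Kiss [12]. Viewing a long subcritical connection as a chain of small pieces is basic to Ornstein–Zernike theory [3], of which D'Alimonte and Manolescu [5] have given a homogeneous near-critical version. Finally, ratio limit theorems were used in [9, 10] to obtain Gumbel laws for cluster volumes at a fixed noncritical parameter.

**2. Preliminaries on homogeneous percolation.**

2.1. *Setting.* The pair $(x,y)\in\mathbb Z^2$ stands for the site $x+ye^{i\pi/3}$ of the triangular lattice, and $y$ is its *height*. Distances are measured in the supremum norm of these coordinates. We write $S_r(z)$ for the set of sites within distance $r$ of $z$, and $S_r=S_r(0)$. The letters $c,C$ denote positive constants which may change from line to line. We write $f\asymp g$ if $cg\le f\le Cg$, and $f\sim g$ if $f/g\to1$.

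Let $\mathbb P_p$ be site percolation with parameter $p$, and set
$$L(p)=|p-1/2|^{-4/3}.$$
A product measure is *between* $\mathbb P_p$ and $\mathbb P_{1-p}$ if all its parameters lie between $p$ and $1-p$.

2.2. *Arms and crossings near criticality.* By [6], the critical probability of $j\ge2$ polychromatic arms to distance $n$ is $\asymp n^{-(j^2-1)/12}$. By Kesten's relation, $L(p)$ is then comparable to the usual characteristic length. The standard results of [11, 15] (RSW bounds, separation and quasi-multiplicativity of arms, near-critical stability, exponential decay) therefore take the following form.

PROPOSITION 1 ([6, 11, 15]). *Fix $\lambda\ge1$. Statements (a)–(c) hold uniformly in $p\in[1/4,1/2)$ and in product measures between $\mathbb P_p$ and $\mathbb P_{1-p}$.*

(a) *A parallelogram with sides at most $\lambda L(p)$ and aspect ratio at most $\lambda$ is crossed in a given direction, by a given color, with probability at least $c$.*

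(b) *For $j\in\{2,4,6\}$ and $1\le r<R\le\lambda L(p)$, the probability that $S_R\setminus S_r$ is crossed by $j$ disjoint monochromatic paths, not all of the same color, is at most $C(r/R)^{(j^2-1)/12}$.*

(c) *For integers $C\le r\le\lambda L(p)$, the following event has probability at least $cr^{-1/4}$: one neighbor of $0$ is joined to $\{x=-5r\}$ by an occupied path in $[-5r,r]\times[-r,r]$, and another is joined to $\{x=5r\}$ by a vacant path in $[-r,5r]\times[-r,r]$.*

(d) *For all $p<1/2$ and $n\ge1$, the $\mathbb P_p$-probability that an occupied path of diameter at least $n$ meets $S_n$ is at most $Ce^{-cn/L(p)}$.*

PROPOSITION 2 ([6, 8]). *Fix integers $\beta,k\ge1$, and let $n=\lceil kL(p)\rceil$. The $\mathbb P_p$-probability of an occupied vertical crossing of $[1,\beta n]\times[1,n]$ converges as $p\uparrow1/2$.*

Indeed, let $\alpha_4(n)$ be the critical probability of four alternating arms from a site to Euclidean distance $n$. By [8] (see also the appendix of [1]), the crossing probability at $p=1/2+\lambda/(n^2\alpha_4(n))$ converges to a continuous function of $\lambda\in\mathbb R$. By Theorem 1.3 of [6], $n^{5/4}\alpha_4(n)$ has a positive limit. Monotonicity in $p$ gives the statement.

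2.3. *The correlation length.* For $0<p<1/2$, consider the classical decay rate
$$m(p)=-\lim_{n\to\infty}\frac1n\log\mathbb P_p(0\leftrightarrow\{y=n\}).$$

We shall glue paths in the following way. For an integer $r\ge1$, call $z$ an *$r$-junction* if there are an occupied circuit in $S_{2r}(z)\setminus S_r(z)$ surrounding $z$ and an occupied vertical crossing of $z+[-r,r]\times[-2r,2r]$. If $z$ is an $r$-junction, any two rows joined to $S_r(z)$ by occupied paths are joined to each other. Indeed, a path which leaves $S_{2r}(z)$ meets the circuit, and a row which meets $S_{2r}(z)$ meets the vertical crossing.

LEMMA 3. *There is $m_*\in(0,\infty)$ such that*
$$m(p)\sim m_*(1/2-p)^{4/3}\qquad\text{as }p\uparrow1/2. \tag{2}$$
*Moreover, for $p\in[1/4,1/2)$, $n\ge1$ and $w\ge C\max(n,L(p))$, the $\mathbb P_p$-probability $q$ that the cylinder $(\mathbb Z/w\mathbb Z)\times[1,n]$ has an occupied vertical crossing satisfies*
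$$|\log q+m(p)n|\le C\log(w/L(p)). \tag{3}$$

PROOF. Write $L=L(p)$. For $n\ge L$, let $u(n)$ be the probability of an occupied vertical crossing of $[1,\beta n]\times[1,n]$. Proposition 1(a) and FKG give $u(n)\ge e^{-Cn/L}$, with $C$ independent of $\beta\ge 1$. By Proposition 1(d), we can fix $\beta\geq4$ so large that an occupied path of diameter at least $\beta n/4$ meets a given horizontal interval of $n$ sites with probability at most $u(n)$.

It follows that $\mathbb Z\times[1,n]$ has a vertical crossing starting from such an interval with probability at most $2u(n)$. The same holds on a cylinder of circumference $w\ge2\beta n$. In particular, $u(2n)\le Cu(n)^2$. The same dichotomy gives the upper bound in
$$u(n)/(\beta n)\le\mathbb P_p(0\leftrightarrow\{y=n-1\})\le2u(n),$$
and the lower bound is a union bound. Hence $-n^{-1}\log u(n)\to m(p)$, and $m(p)\asymp1/L$.

Next, some interval of $\lceil L\rceil$ sites on the top side of $[1,\beta n]\times[1,n]$ is reached by a vertical crossing with probability at least $c(L/n)u(n)$. The same is true for the bottom side. Place two translates of the parallelogram one above the other, with these intervals aligned, and require an $\lceil L\rceil$-junction there. By FKG, with probability at least $c(L/n)^2u(n)^2$ there is a vertical crossing of $\mathbb Z\times[1,2n]$ starting within distance $Cn$ of a given site. This probability is at most $Cu(2n)$. Thus
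$$|\log u(2n)-2\log u(n)|\le C\log(2n/L).$$
Apply this to $2^jn$, divide by $2^{j+1}$ and sum over $j\geq 0$. We get
$$|\log u(n)+m(p)n|\le C\log(2n/L). \tag{4}$$

Take $n=\lceil kL\rceil$ in (4). By Proposition 2, the upper and lower limits of $m(p)L(p)$ as $p\uparrow1/2$ differ by at most $C\log(2k)/k$. Letting $k\to\infty$ proves (2).

For $n\ge L$, (3) follows from (4) and $u(n)\le q\le2\lceil w/n\rceil u(n)$. For $n<L$, it holds because $q\ge c$ and $m(p)n\le C$. $\square$

2.4. *Arms around several points.* The next lemma applies to any product measure, in the plane or on a cylinder.

LEMMA 4. *Let $D$ be a finite set of sites, $\rho\ge1$ and $0<\alpha<2$. For $u\in D$ and $1\le r<R\le\rho$, let $\mathcal A(u;r,R)$ be an event determined by $S_R(u)\setminus S_r(u)$, of probability at most $C_0(r/R)^\alpha$. For $X\subseteq D$, let $G(X)$ be the event that $\mathcal A(u;r,R)$ occurs whenever $u\in X$ and $S_R(u)\setminus S_r(u)$ is disjoint from $X$. Then*
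$$\sum_{x_1,\dots,x_k\in D}\mathbb P\big(G(\{x_1,\dots,x_k\})\big)\le C_k\big(|D|\rho^{-\alpha}+\rho^{2-\alpha}\big)^k,$$
*where $C_k$ depends only on $k$, $\alpha$ and $C_0$.*

PROOF. At the cost of a factor $k!$, we may restrict the sum to sequences in which each $x_j$ is, among $x_j,\dots,x_k$, farthest from $\{x_1,\dots,x_{j-1}\}$. Let $d_j$ be this distance, truncated to $[1,\rho]$, and put $d_1=\rho$ and $d_{k+1}=1$. The sequence $(d_j)$ is nonincreasing.

Suppose that $d_j>6d_{j+1}$. Then $x_1,\dots,x_j$ are at mutual distance at least $d_j$, and each of the $k$ points is within $d_{j+1}$ of one of them. The $j$ annuli
$$S_{d_j/3}(x_i)\setminus S_{2d_{j+1}}(x_i),\qquad i\le j,$$
are therefore disjoint and contain none of the points. The annuli corresponding to larger values of $j$ lie in their holes. By independence,
$$\mathbb P\big(G(\{x_1,\dots,x_k\})\big)\le C_k\prod_{j=1}^k(d_{j+1}/d_j)^{j\alpha}=C_k\prod_{j=1}^kd_j^{-\alpha},$$
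where the factors with $d_j\le6d_{j+1}$ only affect the constant. Given $x_1,\dots,x_{j-1}$, the sum of $d_j^{-\alpha}$ over all $x_j\in D$ is at most $|D|\rho^{-\alpha}+Ck\rho^{2-\alpha}$. Sum successively over $x_k,\dots,x_1$. $\square$

**3. Extreme heights of the front.**

3.1. *Framework and statement.* Let $p(y)=1/2-y/2N$, truncated to $[0,1]$, and let $\mathbb P$ be the corresponding product measure. Set
$$\sigma=N^{4/7},\qquad \xi(y)=(N/y)^{4/3}=\sigma(y/\sigma)^{-4/3}.$$
Thus $L(p(y))=2^{4/3}\xi(y)$ for $0<y\le N$. For real $t$, let $\mathbb P^t$ be the product measure with parameters $p(y+t)$. The map $z\mapsto-z$, combined with the exchange of colors, preserves $\mathbb P$.

A *column* is a set $I\times\mathbb Z$, where $I$ is a finite interval. All sites sufficiently far down are occupied, and all sites sufficiently far up are vacant. "Joined to the bottom" means joined to the former by an occupied path, and "joined to the top" means joined to the latter by a vacant path.

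In the column $[0,\ell_N]\times\mathbb Z$, let $\mathcal C$ and $\mathcal C^*$ be the sets of sites joined, within the column, to the bottom and to the top. As in [14], the *front* is the set of edges of the hexagonal lattice which separate a site of $\mathcal C$ from a site of $\mathcal C^*$, and $T_N$ is their number. Let $H_N^+$ be the largest height in $\mathcal C$, and $-H_N^-$ the smallest height in $\mathcal C^*$.

Call a column *good* if, within it, every occupied horizontal crossing is joined to the bottom and every vacant horizontal crossing is joined to the top. Otherwise it is *bad*. If $[0,\ell_N]\times\mathbb Z$ is good, the front is the unique interface crossing it, and its extreme heights are $H_N^+$ and $-H_N^-$ up to a bounded error.

The following lemma is due to Nolin. We recall its proof because we need it for the shifted measures.

LEMMA 5 ([14, 16]). *Under $\mathbb P^t$, uniformly in $|t|\le\sigma$ and in large $N$:*

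(a) *for fixed $\varepsilon>0$, the height $\lceil\sigma\rceil$ is joined to the bottom within a given column of width $\varepsilon\sigma$ with probability at least $c(\varepsilon)$;*

(b) *a column of width $n$ is bad with probability at most $Ce^{-cn/\sigma}$.*

PROOF. For (a), stack overlapping crossings of parallelograms of size of order $\varepsilon\sigma$. By Proposition 1(a), (d), the $k$th crossing from above exists with probability at least $\max(c,1-Ce^{-ck^{4/3}})$, with constants depending on $\varepsilon$. Now apply FKG.

For (b), consider a column of width $\lceil9\sigma\rceil$ and its highest occupied horizontal crossing $\Gamma$. By (a) and symmetry, with probability at least $c$ a vacant path descends from the top to height $0$ in the middle third. In that case $\Gamma$ contains a site $z$ of negative height in the middle third.

Given $\Gamma$, the sites below it are unbiased. In an independent configuration, with probability at least $c$ there is an occupied circuit around $z$ in $S_{2\sigma}(z)\setminus S_\sigma(z)$ which is joined to the bottom within the column. This circuit meets $\Gamma$, so it provides a path from the bottom to $\Gamma$ through sites below $\Gamma$. Hence, with probability at least $c$, $\Gamma$ is joined to the bottom, and then so is every occupied horizontal crossing. Independence of disjoint columns and symmetry give (b). $\square$

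We also note a consequence of Proposition 1(d). If $z$ has height at least $k\sigma$, with $k\ge0$, then
$$\mathbb P(\text{an occupied path of diameter}\ge\sigma\text{ meets }S_\sigma(z))\le Ce^{-ck^{4/3}}. \tag{5}$$
The symmetric bound holds for vacant paths at negative heights.

With $m_*$ as in (2), define
$$\theta=\tfrac37\,2^{-4/3}m_*,\qquad\kappa=\theta^{-3/7},\qquad a_N=\tfrac37\,\kappa N^{4/7}\Lambda_N^{-4/7}.$$

THEOREM 6 (Extreme heights). *Assume (1), and let $h_N$ be the largest integer such that $\mathbb P(H_N^+<h_N)\le1/e$. Then*
$$h_N\sim\kappa N^{4/7}\Lambda_N^{3/7},$$
*and for all real $x,x'$,*
$$\mathbb P\big(H_N^+\le h_N+xa_N,\ H_N^-\le h_N+x'a_N\big)\longrightarrow\exp(-e^{-x}-e^{-x'}).$$

For example, when $\ell_N=N$, both $H_N^+$ and $H_N^-$ are asymptotic in probability to $(2N)^{4/7}(m_*^{-1}\log N)^{3/7}$. The condition $\Lambda_N=o(N)$ cannot be relaxed: it is equivalent to $a_N\to\infty$, and $H_N^\pm$ are integers.

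3.2. *Crossings of a cylinder.* Until the end of Section 3.4, $h=h(N)$ is any sequence of integers with $h/\sigma\to\infty$ and $h/N\to0$. All estimates are for large $N$. Put
$$K=(h/\sigma)^{7/3},\qquad \xi=\xi(h)=h/K=\sigma K^{-4/7},\qquad\mu=m(p(h))\asymp1/\xi,$$
$$b=\lceil\sigma\log K\rceil,\qquad d=\lceil\sigma K^2\rceil,\qquad w=10d,\qquad\tau=\sigma K^{-1/2}.$$
Both $K$ and $\xi$ tend to infinity, $2w\le K^3\xi$, and $\mu\tau\asymp K^{1/14}$.

We work on the cylinder $(\mathbb Z/w\mathbb Z)\times\mathbb Z$. Let $Q_t(a,a')$ be the $\mathbb P^t$-probability of an occupied vertical crossing of $\{a<y\le a'\}$, with $Q_t(a,a)=1$. Let $\Sigma=\{-b<y\le h\}$, let $A$ be the event that $\Sigma$ has such a crossing, and set
$$f(t)=\mathbb P^t(A).$$
When $t$ is an integer, $f(t)=Q_0(t-b,h+t)$.

LEMMA 7. *For $|t|\le\sigma$ and integers $-2h\le a\le a'\le a''\le2h$,*
$$K^{-7}Q_t(a,a')Q_t(a',a'')\le Q_t(a,a'')\le Q_t(a,a')Q_t(a',a''), \tag{6}$$
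$$\begin{aligned}\log Q_t(a,a')&\ge-m(p(a'+t))(a'-a)-C\log K&&\text{if }a'\ge2\sigma,\\ \log Q_t(a,a')&\le-m(p(a+t))(a'-a)+C\log K&&\text{if }a\ge2\sigma.\end{aligned} \tag{7}$$
*Moreover, uniformly in $|t|\le2\tau$,*
$$\log f(0)\sim-\theta K,\qquad\log f(t)-\log f(0)=-\mu t+o(\mu\tau). \tag{8}$$

PROOF. The upper bound in (6) follows from independence. For the lower bound, fix an interval of $\lceil\xi\rceil$ horizontal coordinates. By rotation invariance of the cylinder, requiring the lower crossing to end in this interval costs at most a factor $K^3$. The same holds for the starting point of the upper crossing. An $\lceil\xi\rceil$-junction there has probability at least $c$, since the parameters involved are at least $p(3h)$. FKG gives (6). The bounds (7) follow from (3) and monotonicity in the parameters.

For the first part of (8), fix $J$ and cut $\Sigma$ at the heights $\lfloor jh/J\rfloor$, $1\le j<J$. By (2), $h\,m(p(sh))\sim2^{-4/3}m_*s^{4/3}K$ for fixed $s>0$. Since $b=o(h)$, (6) and (7) place $-K^{-1}\log f(0)$, up to $o(1)$, between the lower and upper Riemann sums of
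$$\int_0^12^{-4/3}m_*s^{4/3}\,ds=\theta.$$
Now let $J\to\infty$.

For the second part, suppose first that $t$ is an integer. We have $Q_0(t-b,0)\ge1/2$, because the parameters there are at least $1/2$. So (6) gives $\log f(t)=\log Q_0(0,h+t)+O(\log K)$. Apply (6) and (7) to the rows between $h$ and $h+t$, and use $m(p(h+t))\sim\mu$ and $\log K=o(\mu\tau)$. The estimate extends to real $t$ because $f$ is monotone. $\square$

3.3. *Small cuts.* On the event $A$, a *cut* is a set of occupied sites which meets every occupied vertical crossing of $\Sigma$. It is *minimal* if no proper subset is a cut. Let $W$ be the number of ordered pairs $(u,v)$, with $u=v$ allowed, such that $\{u,v\}$ is a minimal cut.

PROPOSITION 8. *Uniformly in $|t|\le\sigma$, we have $\mathbb E^t[W\mid A]\le K\sigma^{3/2}$.*

PROOF. We divide $\Sigma$ into slabs, each of which has a polynomially small crossing probability. We then show that small cuts are confined to one short window for each pair of consecutive slabs.

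**1st step: slabs.** Let $M$ be a large constant and $n=\lfloor K/(M\log K)\rfloor$. Put $y_0=-b$ and $y_i=\lfloor h(i/n)^{3/7}\rfloor$ for $1\le i\le n$. For $0\le i<n$, define
$$\Sigma_i=\{y_i<y\le y_{i+1}\},\qquad D_i=\Sigma_i\cup\Sigma_{i+1},$$
with $\Sigma_n=\varnothing$. Let $\xi_0=\sigma$, and $\xi_i=\xi(y_i)$ for $i\ge1$. We have $y_1\sim\sigma(M\log K)^{3/7}$, so $y_1\ge2\sigma$ and $y_2\le b$. For $i\ge1$,
$$y_{i+1}\le2y_i,\qquad y_{i+1}-y_i\asymp y_i/i\asymp M\xi_i\log K,$$
with constants independent of $M$. By (7), we can fix $M$ so that
$$K^{-C}\le Q_t(y_i,y_{i+1})\le K^{-100}\qquad(1\le i<n). \tag{9}$$
The lower bound also holds for $i=0$: cut $\Sigma_0$ at height $-\lceil\sigma\rceil$, below which the parameters are at least $1/2$, and use (6) and (7).

Let $Y\ge0$ be a random variable determined by at most six slabs. On $A$, each of the at most seven complementary ranges of rows is crossed. These crossings are independent of each other and of $Y$. By (6) and the lower bound in (9), the product of their probabilities is at most $K^{C_1}\mathbb P^t(A)$, for a constant $C_1$. Therefore
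$$\mathbb E^t[Y\mid A]\le K^{C_1}\mathbb E^t[Y]. \tag{10}$$

**2nd step: moments.** Let $\{u,v\}$ be a minimal cut, and make $v$ vacant if $v\ne u$. Then $u$ is pivotal for $A$. It lies on a self-avoiding occupied crossing of $\Sigma$, and also on a circuit around the cylinder, contained in $\Sigma$, whose other sites are vacant.

Let $\delta$ be the distance from $u$ to the nearer boundary row of $\Sigma$, and let $u'$ be the site of that row with the same horizontal coordinate. For $1\le r<R\le\sigma$, put $\delta'=\min(\max(\delta,r),R)$. Let $\mathcal A(u;r,R)$ be the event that

- $S_{\delta'}(u)\setminus S_r(u)$ is crossed by four disjoint arms, two of each color, and
- if $4\delta'<R$, the half-annulus $\Sigma\cap S_{R/2}(u')\setminus S_{2\delta'}(u')$ is crossed by three disjoint arms, two vacant and one occupied.

This event is determined by $\Sigma\cap S_R(u)\setminus S_r(u)$. It occurs in the original configuration whenever $v$ is not in this set. The same holds with $u$ and $v$ exchanged, so the event $G(\{u,v\})$ of Lemma 4 occurs.

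Two independent copies of the three-arm event, one of them rotated by $\pi$ into the complementary half-plane, produce six arms. Proposition 1(b) with $j=4$ and $j=6$ thus gives
$$\mathbb P^t(\mathcal A(u;r,R))\le C(r/\delta')^{5/4}(\delta'/R)^{35/24}\le C(r/R)^{5/4}.$$
This is valid for $u\in D$ and $R\le\rho$ in each of the following cases:

- $D$ is a union of two slabs and $\rho=\xi$;
- $D\subseteq D_i$ with $i\ge1$, and $\rho=\xi_i$;
- $D\subseteq D_0$ and $\rho=\xi(b)\asymp\sigma(\log K)^{-4/3}$.

Let $W(D)$ count the pairs contributing to $W$ which lie in $D^2$. It is at most the number of pairs $(u,v)\in D^2$ for which $G(\{u,v\})$ occurs. In all three cases, this number is determined by at most six slabs. By (10) and Lemma 4 with $2k$ points,
$$\mathbb E^t[W(D)^k\mid A]^{1/k}\le C_kK^{C_1/k}\big(|D|\rho^{-5/4}+\rho^{3/4}\big)^2. \tag{11}$$
In the first case, $|D|\le2hw\le K^4\xi^2$. Taking $k$ large and summing over the at most $K^2$ pairs of slabs gives the rough bound
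$$\mathbb E^t[W^2\mid A]^{1/2}\le K^{12}\sigma^{3/2}. \tag{12}$$

**3rd step: a regular event.** Put $s_i=\lceil\xi_i\log^2K\rceil$, and partition the cylinder into columns of widths between $s_0$ and $2s_0$. Let $\mathcal R$ be the event that:

1. no $\Sigma_i$ with $i\ge1$ has two disjoint occupied vertical crossings;
2. no $D_i$ with $i\ge1$ contains an occupied path of diameter at least $s_i$;
3. for each column $V$ of the partition, every occupied horizontal crossing of $V\cap D_0$ is joined within $V\cap D_0$ to the lowest row of $\Sigma$.

By the BK inequality, (6) and (9), the probability that $A$ occurs and property 1 fails in $\Sigma_i$ is at most
$$Q_t(-b,y_i)\,Q_t(y_i,y_{i+1})^2\,Q_t(y_{i+1},h)\le K^{14-100}\,\mathbb P^t(A).$$
By Proposition 1(d), property 2 fails in a given $D_i$ with probability at most $K^Ce^{-c\log^2K}$. Property 3 holds in every good column, because a path from the bottom stays below a horizontal crossing until it meets it. By Lemma 5(b), its failure obeys the same bound. Applying (10) to these failures, we obtain
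$$\mathbb P^t(\mathcal R^c\mid A)\le K^{-80}. \tag{13}$$

**4th step: location of the cuts.** We claim that on $A\cap\mathcal R$, every minimal cut $X=\{u,v\}$ lies in some $D_i$, with $u$ and $v$ at horizontal distance at most $20s_i$.

By property 1 and Menger's theorem, each $\Sigma_i$ with $i\ge1$ contains a site $z_i$ which lies on all its occupied vertical crossings. Consider a self-avoiding occupied crossing of $\Sigma$, oriented upward. It visits $z_i$ exactly once. It stays in $\{y\le y_{i+1}\}$ before this visit and in $\{y>y_i\}$ after it, since otherwise it would cross $\Sigma_i$ without using $z_i$. So it visits $z_1,\dots,z_{n-1}$ in this order. These sites divide it into pieces numbered $0,\dots,n-1$, and the $i$th piece lies in $D_i$.

Pieces of different crossings can be concatenated. Since $X$ is a cut, there is therefore an index $i$ such that the $i$th piece of every self-avoiding crossing meets $X$. By minimality, some self-avoiding crossing $\gamma$ meets $X$ only at $u$. Then $u$ lies on the $i$th piece of $\gamma$, and in particular in $D_i$.

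If $i\ge1$, property 2 shows that $u$ is within distance $s_i$ of $z_i$. If $i=0$, then $u$ is within horizontal distance $10s_0$ of $z_1$. Otherwise, the part of $\gamma$ from $u$ to $z_1$ would cross three columns of the partition, one of which is disjoint from $X$. Using property 3 in that column and then following $\gamma$ to its end, we would obtain a crossing of $\Sigma$ which avoids $X$. The same argument applies to $v$, and the claim follows.

**5th step: summation.** Cover $D_i$ by at most $K^3$ windows $D$, each the intersection of $D_i$ with a column of width $40s_i$, so that any two sites at horizontal distance at most $20s_i$ lie in a common window. Each window has $|D|\le C\xi_i^2\log^3K$. Bound the $k$th power of the maximum by the sum of the $k$th powers, and use (11) with a large fixed $k$:
$$\mathbb E^t\Big[\max_DW(D)\Bigm|A\Big]\le C_kK^{(C_1+3)/k}\xi_i^{3/2}\log^{10}K\le K^{1/7}\xi_i^{3/2}.$$
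In the 4th step, all the cuts assigned to a given $i$ lie within horizontal distance $10s_i$ of a single site, namely $z_{\max(i,1)}$. We may thus take the windows, spaced by at most $20s_i$, so that these cuts lie in one window. On $A\cap\mathcal R$, $W$ is then at most the sum over $i$ of these maxima.

Each $\xi_i$ is at most $\sigma$ and at most the thickness of $\Sigma_i$. Hence
$$\sum_i\xi_i^{3/2}\le\sigma^{1/2}(h+b)\le2K^{3/7}\sigma^{3/2}.$$
On $\mathcal R^c$ we use (12), (13) and the Cauchy–Schwarz inequality. Altogether,
$$\mathbb E^t[W\mid A]\le(2K^{4/7}+K^{-28})\sigma^{3/2}\le K\sigma^{3/2}.\qquad\square$$

3.4. *A ratio limit theorem.*

PROPOSITION 9. *Uniformly in $|t|\le\tau$, we have $(\log f)'(t)\sim-\mu$. In particular, $f(t)/f(0)\to e^{-x}$ whenever $\mu t\to x\in\mathbb R$.*

PROOF. The probability of $A$ is a multilinear function of the parameters $p_v$, $v\in\Sigma$. For $|t|\le\sigma$, they lie in $[1/4,3/4]$ and satisfy $dp_v/dt=-1/2N$. On $A$, let $Z$ be the sum of $1/p_v$ over the sites $v$ such that $\{v\}$ is a cut. Russo's formula reads
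$$f'(t)=-\frac1{2N}\mathbb E^t[Z\mathbf 1_A].$$

For $u\ne v$, consider the mixed second difference of $\mathbf 1_A$ in the states of $u$ and $v$. Its value can be read from the configuration in which both are occupied. It equals $1$ if $A$ holds there and both $\{u\}$ and $\{v\}$ are cuts. It equals $-1$ if $A$ holds there and $\{u,v\}$ is a minimal cut. Otherwise it is $0$. Each of these two events has probability $1/(p_up_v)$ times the probability that it holds and $u,v$ are occupied. Summing over $u\neq v$, and bounding the diagonal terms of $Z^2$ by the diagonal terms of $16W$, we get
$$f''(t)\ge\frac1{4N^2}\mathbb E^t[(Z^2-16W)\mathbf 1_A].$$

Put $g=\log f$. By Proposition 8 and $N=\sigma^{7/4}$,
$$g''(t)\ge\frac{\operatorname{Var}^t[Z\mid A]-16\,\mathbb E^t[W\mid A]}{4N^2}\ge-\frac{4K}{\sigma^2}=-\frac4{\tau^2}.$$
For $|t|\le\tau$, Taylor's formula now gives
$$g(t)-g(t-\tau)-2\le\tau g'(t)\le g(t+\tau)-g(t)+2.$$
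By (8), and because $\mu\tau\to\infty$, both bounds are $-(1+o(1))\mu\tau$. $\square$

3.5. *From the cylinder to the strip.*

PROOF OF THEOREM 6. Let $h$ be any sequence of integers with $h\asymp\sigma\Lambda_N^{3/7}$. By (1), the preceding subsections apply, with $K\asymp\Lambda_N$. Let $t,t'$ be integers in $[-\tau,\tau]$. By (8), $f(t)=e^{-(\theta+o(1))K}$.

**1st step: local events.** Let $V_j=[jd,(j+1)d)\times\mathbb Z$. Let $E_j$ be the event that the height $h+t$ is joined to the bottom within $V_j\cup V_{j+1}\cup V_{j+2}$, and put
$$F_j=E_j\setminus(E_{j-1}\cup E_{j-2}).$$
These events have the same probabilities in the plane and on the cylinder, which consists of ten such columns. In particular, $\mathbb P(E_j)\le f(t)$.

By Lemma 5(b), $V_j$ is bad with probability at most $Ce^{-cK^2}$. Suppose that a site of $V_j$ at height $h+t$ is joined to the bottom, and that $V_{j-1}$ and $V_{j+1}$ are good. Then $E_{j-1}$ occurs, since a path leaving these three columns must first cross $V_{j-1}$ or $V_{j+1}$ horizontally.

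**2nd step: the probability of $F_0$.** On the cylinder, consider the increasing event that $\{y\le-b/4\}$ contains no vacant path of diameter at least $\sigma$. By (5), it fails with probability at most $CK^2e^{-c(\log K)^{4/3}}=o(1)$. On this event, there is an occupied circuit around the cylinder between the heights $-b/2$ and $-b/4$, and it is joined to the bottom. By FKG, the height $h+t$ is thus joined to the bottom with probability $(1+o(1))f(t)$. The 1st step then shows that
$$\mathbb P\Big(\bigcup_{j\in\mathbb Z/10\mathbb Z}E_j\Big)\sim f(t).$$
Events $E_j$ whose indices are at distance at least $3$ are independent, so two such events occur with probability $O(f(t)^2)$. Outside this case, if some $E_j$ occurs, then exactly one $F_j$ occurs. Hence $\mathbb P(F_0)\sim f(t)/10$.

**3rd step: Poisson approximation.** Return to the plane, and let $J=\lfloor\ell_N/d\rfloor$. Then $J\to\infty$ and $J\le e^{CK}$. With probability $1-o(1)$, the columns $V_{-1},\dots,V_{J+1}$ are all good, and in that case
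$$\bigcup_{j=0}^{J-3}E_j\subseteq\{H_N^+\ge h+t\}\subseteq\bigcup_{j=-1}^{J-1}E_j.$$
Any bounded number of the $E_j$ have total probability $o(1)$. So $\{H_N^+\ge h+t\}$ differs from $\bigcup_{j=1}^JF_j$ by an event of probability $o(1)$.

Define $E'_j$ and $F'_j$ in the same way, using vacant paths from the height $-(h+t')$ to the top. The same arguments apply to them. Put $I_j=F_j\cup F'_j$ and $\varepsilon=f(t)+f(t')$.

Since $E_j$ is increasing and $E'_k$ is decreasing, FKG gives $\mathbb P(E_j\cap E'_k)\le f(t)f(t')$ for all $j,k$. For $j\ne k$, the event $F_j\cap F_k$ is empty if $|j-k|\le2$, and has probability at most $f(t)^2$ otherwise. Thus
$$\mathbb P(I_j)\sim\varepsilon/10,\qquad\mathbb P(I_j\cap I_k)\le\varepsilon^2\quad(j\ne k).$$
Moreover, $I_j$ is independent of the family $(I_k)_{|k-j|>4}$. With $\nu=J\,\mathbb P(I_1)$, the Chen–Stein bound ([2], Theorem 1) states that the probability that none of $I_1,\dots,I_J$ occurs differs from $e^{-\nu}$ by at most
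$$\frac1\nu\Big(\sum_{|j-k|\le4}\mathbb P(I_j)\mathbb P(I_k)+\sum_{0<|j-k|\le4}\mathbb P(I_j\cap I_k)\Big)=O(\varepsilon).$$
We conclude that
$$\mathbb P(H_N^+<h+t,\ H_N^-<h+t')=\exp\Big(-(1+o(1))\frac{\ell_N}{w}\big(f(t)+f(t')\big)\Big)+o(1). \tag{14}$$
The same proof gives (14) with $H_N^-$ and $f(t')$ omitted.

**4th step: choice of $h$.** First take $h=\lfloor s\sigma\Lambda_N^{3/7}\rfloor$, with $s>0$ fixed. By (8),
$$\ell_Nf(0)/w=\exp\big((1-\theta s^{7/3}+o(1))\Lambda_N\big).$$
So $\mathbb P(H_N^+<h)$ tends to $0$ if $s<\kappa$, and to $1$ if $s>\kappa$. This proves that $h_N\sim\kappa\sigma\Lambda_N^{3/7}$.

We may now take $h=h_N$. Then $\theta K\sim\Lambda_N$, and (2) gives $\mu\sim\frac73\theta K/h\sim1/a_N$. In particular $\mu\to0$, and $f(1)\sim f(0)$ by Proposition 9. By definition,
$$\mathbb P(H_N^+<h)\le1/e<\mathbb P(H_N^+<h+1),$$
so the one-sided form of (14) forces $\ell_Nf(0)/w\to1$. Finally, apply (14) and Proposition 9 with $t=\lfloor xa_N\rfloor+1$ and $t'=\lfloor x'a_N\rfloor+1$. $\square$

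**4. Length of the front.** Except where (1) is mentioned, we assume in this section only that $\ell_N/\sigma\to\infty$.

4.1. *Local contributions.* Divide $[0,\ell_N]\times\mathbb Z$ into consecutive columns $B_1,\dots,B_n$ of widths between $\sigma$ and $3\sigma$, so that $n\asymp\ell_N/\sigma$. Let $Y_i$ be the number of edges of the front whose occupied side is in $B_i$. Let $Y_i^k$ count those whose two sides are joined to the bottom and to the top within $\bigcup_{|j-i|\le k}B_j$. Thus $Y_i^k$ increases to $Y_i$ as $k$ grows.

LEMMA 10. *For each integer $q\ge1$, there are $c,C>0$ such that, for all $i$ and all $k\ge0$,*
$$\|Y_i\|_q\le CN,\qquad\|Y_i-Y_i^k\|_q\le CNe^{-ck}.$$

PROOF. Let $Z_j$ be the number of sites of $B_i\cap\{j\sigma\le y<(j+1)\sigma\}$ which border the front. Every annulus around such a site is crossed by arms of both colors. Apply Lemma 4 to these two-arm events, with $\alpha=1/4$ and $\rho=\sigma(|j|+2)^{-4/3}$. We obtain
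$$\|Z_j\|_{2q}\le C\sigma^2\rho^{-1/4}=CN(|j|+2)^{1/3}.$$
Here Proposition 1(b) applies if $\rho\ge3$, and the bound is trivial otherwise. By (5), $\mathbb P(Z_j\ne0)\le Ce^{-c|j|^{4/3}}$. The Cauchy–Schwarz inequality gives $\sum_j\|Z_j\|_q\le CN$, which proves the first estimate.

If $Y_i\ne Y_i^k$ and $k\geq1$, then the $k$ columns immediately to the left of $B_i$, or the $k$ immediately to its right, exist and have a bad union. By Lemma 5(b), this has probability at most $Ce^{-ck}$. The second estimate follows from the first, with $2q$ in place of $q$. $\square$

4.2. *Order of the variance.*

PROPOSITION 11. *We have $\operatorname{Var}[T_N]\asymp nN^2\asymp N^{10/7}\ell_N$.*

PROOF. Put $T^k=\sum_iY_i^k$. The variables $Y_i^{k+1}-Y_i^k$ and $Y_j^{k+1}-Y_j^k$ are independent when $|i-j|>2k+2$. Lemma 10 therefore gives $\operatorname{Var}[T^{k+1}-T^k]\le C(k+1)nN^2e^{-ck}$. Summing the standard deviations,
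$$\operatorname{Var}[T_N-T^k]\le CnN^2e^{-ck}. \tag{15}$$
The $Y_i^0$ are independent, so $\operatorname{Var}[T^0]\le CnN^2$, and the upper bound follows.

For the lower bound, let $E$ be an event determined by $B_i$. For $j\ne i$, we have $Y_j\ge Y_j^{|j-i|-1}$, and the latter variable is independent of $E$. By Lemma 10,
$$\mathbb E[T_N\mid E]-\mathbb E[T_N]\ge\mathbb E[Y_i^0\mid E]-C_2N, \tag{16}$$
where $C_2$ does not depend on $E$. We choose $E$ so that the front has to wind between two interlaced combs.

Translate $B_i$ so that it starts at $x=0$. Fix a large integer $q$, and let $r=\lfloor\sigma/(20q)\rfloor$. For $0\le j<q$, put $x_j=20jr$ and
$$O_j=[x_j+6r,x_j+7r]\times\mathbb Z,\qquad O'_j=[x_j+13r,x_j+14r]\times\mathbb Z.$$
Let $E$ be the event that the height $\lceil\sigma\rceil$ is joined to the bottom within each $O_j$, and the height $-\lceil\sigma\rceil$ is joined to the top within each $O'_j$. By Lemma 5(a), $\mathbb P(E)\ge c(q)>0$.

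For $z\in[x_j+9r,x_j+11r]\times[-\sigma/2,\sigma/2]$, consider the event of Proposition 1(c), translated to $z$. It is increasing in the sites of $O_j$, decreasing in those of $O'_j$, and does not depend on the other columns defining $E$. By FKG, applied separately in $O_j$ and $O'_j$, conditioning on $E$ does not decrease its probability. Its conditional probability is thus at least $cr^{-1/4}$, with $c$ independent of $q$.

When this event and $E$ both occur, $z$ borders an edge counted by $Y_i^0$. There are at least $c\sigma^2$ such sites $z$ in total, so
$$\mathbb E[Y_i^0\mid E]\ge c\sigma^2r^{-1/4}\ge cq^{1/4}N.$$
Fix $q$ so large that the right-hand side of (16) is at least $N$. Let $\mathcal B_i$ be the $\sigma$-field generated by the sites of $B_i$. Then $\operatorname{Var}[\mathbb E[T_N\mid\mathcal B_i]]\ge\mathbb P(E)N^2\ge cN^2$. Since the $\mathcal B_i$ are independent, Bessel's inequality gives
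$$\operatorname{Var}[T_N]\ge\sum_i\operatorname{Var}[\mathbb E[T_N\mid\mathcal B_i]]\ge cnN^2.\qquad\square$$

4.3. *Convergence in law.*

THEOREM 12. *If $\ell_N/N^{4/7}\to\infty$, then*
$$\widehat T_N=\frac{T_N-\mathbb E[T_N]}{\sqrt{\operatorname{Var}[T_N]}}$$
*converges in law to a standard Gaussian variable. If (1) holds, then*
$$\Big(\frac{H_N^+-h_N}{a_N},\ \frac{H_N^--h_N}{a_N},\ \widehat T_N\Big)$$
*converges in law to a triple of independent variables, of which the first two are standard Gumbel and the third is standard Gaussian.*

PROOF. We use Theorem 2.6 of [4]: if a sum of centered $m$-dependent variables $X_i$ has variance $1$, then its Kolmogorov distance to the standard Gaussian law is at most $C(m+1)^2\sum_i\mathbb E|X_i|^3$.

Take $k=\lceil\log n\rceil$. By (15) and Proposition 11, $\operatorname{Var}[T_N-T^k]=o(\operatorname{Var}[T_N])$, so we may replace $T_N$ by $T^k$. The $Y_i^k$ are $2k$-dependent. By Lemma 10, the distance is $O(k^2/\sqrt n)$, which proves the first assertion.

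Now assume (1). Fix $x,x'$, and take $h=h_N$ and $t,t'$ as at the end of the proof of Theorem 6. Group the $B_i$ into $q=\lfloor\Lambda_N\rfloor$ consecutive substrips, each made of $\asymp n/q$ columns. Let $T^{(j)}$ be the length of the front of the $j$th substrip, and set
$$X_j=\frac{T^{(j)}-\mathbb E[T^{(j)}]}{\sqrt{\operatorname{Var}[T_N]}}.$$
By Lemma 10, the nonnegative variable $T_N-\sum_jT^{(j)}$ has mean at most $CqN=o(N\sqrt n)$. Hence $\widehat T_N-\sum_jX_j\to0$ in probability.

Let $U=\{H_N^+\ge h+t\}\cup\{H_N^-\ge h+t'\}$, and let $U_j$ be the same event for the $j$th substrip. Clearly $\bigcup_jU_j\subseteq U$. If the columns $V_k$ are good and $U$ occurs without any $U_j$, then some $E_k$ or $E'_k$ occurs whose three columns meet a side of a substrip. This has probability $O(q\varepsilon)=o(1)$, where $\varepsilon=f(t)+f(t')\asymp d/\ell_N$. In the same way, a union bound gives $\mathbb P(U_j)\le C/q$.

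The first assertion applies to each substrip. The standardized variables $T^{(j)}$ have second moment $1$ and converge to a law with second moment $1$, so their squares are uniformly integrable. By Proposition 11, so are the variables $qX_j^2$. Therefore, uniformly in $j$,
$$\mathbb E[|X_j|\mathbf 1_{U_j}]\le\big(\mathbb E[X_j^2\mathbf 1_{U_j}]\,\mathbb P(U_j)\big)^{1/2}=o(1/q).$$
Also, $\mathbb E|X_j|\,\mathbb P(U_j)=O(q^{-3/2})$. For fixed real $s$, the bound $|e^{isX_j}-1|\le|sX_j|$ yields
$$\mathbb E[e^{isX_j}\mathbf 1_{U_j^c}]=\mathbb E[e^{isX_j}]\,\mathbb P(U_j^c)+o(1/q).$$
The substrips are independent. Multiplying over $j$, we get
$$\mathbb E[e^{is\widehat T_N}\mathbf 1_{U^c}]=\mathbb E[e^{is\widehat T_N}]\,\mathbb P(U^c)+o(1)\longrightarrow e^{-s^2/2}\exp(-e^{-x}-e^{-x'}),$$
which proves the joint convergence. $\square$

**5. Open questions.** The centering $h_N$ is a quantile, which we have determined only to first order. An expansion with error $o(a_N)$ would require the prefactor of $f(0)$ and, for very long strips, the corrections to (2). An inhomogeneous version of [5] might provide the former. We do not know the value of $m_*$.

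We also expect $\mathbb E[T_N]/(N^{3/7}\ell_N)$ and $\operatorname{Var}[T_N]/(N^{10/7}\ell_N)$ to converge. This is not proved here. In view of Lemma 10, the missing ingredient is the convergence of the length measure of the front in the scaling limit of [8].
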